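\documentclass[a4paper,oneside,11pt]{article}

\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{corA}[thmA]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\Mc}{\mathrm{Mc}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}

\title{Commuting subgroups of $\Out(F_N)$ and their fixed splittings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine how many factors a direct product of nonabelian free groups in $\Out(F_N)$ needs in order to force a fixed point in the boundary of Outer space, a fixed free splitting with a given number of edges, or a fixed collapsed rose with a given number of petals. In particular, for $N\geq 3$, a product of $k\geq N-1$ factors fixes a collapsed rose with at least $k-N+2$ petals; the case $k=2N-4$ is due to Bridson and Wade. The results hold for arbitrary commuting subgroups that are not virtually abelian. To prove them, we show that the partial lifts of such a product to $\Aut(F_N)$ form a tree.
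\end{abstract}

\section{Introduction}

Commuting subgroups of a mapping class group obey a simple principle: up to finite and abelian errors, they are supported on disjoint subsurfaces. Questions about direct products of free groups in a mapping class group therefore tend to reduce to counting Euler characteristic. In $\Out(F_N)$ there is no ambient surface to cut up, and direct products can have many more factors.

Horbez and Wade \cite{HW} proved that, for $N\geq 3$, a direct product of nonabelian free groups in $\Out(F_N)$ has at most $2N-4$ factors, and that a product with this many factors virtually fixes a one-edge nonseparating free splitting. Hensel, Horbez and Wade \cite{HHW} studied the compatibility of these splittings, and Guerch \cite{Gue} obtained analogous results for universal Coxeter groups. Bridson and Wade \cite{BW} then classified the products with $2N-4$ factors. Their main step is a fixed-point theorem. A \emph{collapsed rose} is a free splitting of $F_N$ with one orbit of vertices, and its \emph{petals} are the edges of the quotient graph. Theorem~A of \cite{BW} says that a direct product of $2N-4$ nonabelian free groups fixes a unique collapsed rose with $N-2$ petals.

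These results concern products with the largest possible number of factors. Our purpose here is to find the optimal fixed-point theorem for every number of factors. An example suggests what to expect. Write $F_N$ as the fundamental group of a graph of groups with trivial edge groups, $m$ vertex groups of rank two, and first Betti number $b$, so that $N=2m+b$. The twists about a half-edge form a free group of rank two, and these groups commute. There are $2(m-1+b)=N-2+b$ of them, and their product fixes a collapsed rose with $b$ petals. Our first theorem says that this many petals are always present.

The factors need not be free. A \emph{commuting family of size $k$} is a list $G_1,\dots,G_k$ of subgroups such that $[G_i,G_j]=1$ for $i\neq j$ and each $G_i$ contains a nonabelian free group. In $\Out(F_N)$ and $\Aut(F_N)$, the last condition is equivalent to $G_i$ not being virtually abelian \cite{BFH}. We never assume that the $G_i$ are finitely generated.

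\begin{thmA}\label{t:A}
Let $N\geq 3$ and let $G<\Out(F_N)$ be generated by a commuting family of size $k\geq N-1$. Then $G$ fixes a collapsed rose with at least $k-N+2$ petals.
\end{thmA}

No passage to a subgroup of finite index is needed. A collapsed rose with more than $N-2$ petals has virtually abelian stabilizer, so Theorem~\ref{t:A} contains both the bound $k\leq 2N-4$ and the existence of the Bridson--Wade rose; neither is used in the proof. For smaller $k$ the rose need not be unique, as one sees by taking the graph in the example to be a circle with two vertices. However, the rose that we construct is a collapse of a canonical free splitting, and this splitting persists for a wider range of $k$.

\begin{thmA}\label{t:B}
Let $N\geq 3$ and let $G<\Out(F_N)$ be generated by a commuting family $G_1,\dots,G_k$ with $k>(3N-2)/4$. Then $G$ fixes a free splitting with at least $(4k-3N+4)/5$ orbits of edges. This splitting is fixed by every element of $\Out(F_N)$ that permutes the $G_i$ under conjugation.
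\end{thmA}

For a direct product of nonabelian free groups, the last assertion applies to the entire normalizer. With still fewer factors there may be no invariant free splitting, but a fixed point survives until $k$ falls to about $N/2$.

\begin{thmA}\label{t:C}
Let $N\geq 3$ and let $G<\Out(F_N)$ be generated by a commuting family of size $k\geq \max\{2,(N-1)/2\}$. Then $G$ fixes a simplicial tree in the boundary of Outer space.
\end{thmA}

All three theorems are sharp, even for products of free groups and even if one only asks for finite orbits.

\begin{thmA}\label{t:D}
Let $N\geq 3$. In each of the following cases there is a direct product $D<\Out(F_N)$ of $k$ nonabelian free groups with the stated property.
\begin{enumerate}
\item $k=N-2+b$, where $0\leq b\leq N-2$: every collapsed rose with finite $D$-orbit has at most $b$ petals.
\item $k=\lfloor (3N-2)/4\rfloor$: no nontrivial free splitting has finite $D$-orbit.
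\item $k=\lfloor(3N+5p-4)/4\rfloor$, where $1\leq p\leq N-2$: every free splitting with finite $D$-orbit has at most $p$ orbits of edges.
\item $1\leq k\leq (N-2)/2$: there is no finite $D$-orbit in the closure of Outer space.
\end{enumerate}
\end{thmA}

The fixed-point theorems come from the following version of the principle of disjoint supports. For a word $w$, we write $w(H)$ for the verbal subgroup generated by the values of $w$ in a group $H$.

\begin{thmA}\label{t:E}
Let $G_1,\dots,G_k$ be a commuting family in $\Out(F_N)$, with $k\geq 2$. There is a nontrivial splitting $T$ of $F_N$ with finitely generated vertex and edge groups that is fixed by every element permuting the $G_i$ under conjugation. Moreover, there are an $F_N$-invariant colouring of the vertices of $T$ by $0,1,\dots,k$ and a nontrivial word $w$ such that:
\begin{enumerate}
\item each edge has exactly one endpoint of colour $0$, and no nontrivial element of $F_N$ fixes two vertices of colour $0$;
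\item if $i\geq 1$ and $X$ is a component of the complement in $T$ of the vertices of colour $i$, then $w(G_i)$ lifts to a subgroup of $\Aut(F_N)$ that is the identity on $X$ and on the $F_N$-stabilizer of $X$.
\end{enumerate}
\end{thmA}

We also extend the existence statement of \cite[Theorem~B]{BW}, which concerns products of $2N-3$ free groups in $\Aut(F_N)$.

\begin{corA}\label{c:F}
Let $N\geq 3$ and let $G<\Aut(F_N)$ be generated by a commuting family of size $k\geq N$. Then the image of $G$ in $\Out(F_N)$ fixes a collapsed rose with at least $k-N+1$ petals, and $G$ fixes a vertex of its Bass--Serre tree.
\end{corA}

\subsection*{Techniques and proofs}

In Section~\ref{s:lifts} we consider lifts to $\Aut(F_N)$ of the product $G_1\times\dots\times G_k$ and of the subproducts that omit one factor. A lift need only be defined on a verbal subgroup, a convention that absorbs all finite and abelian errors. Joining each lift of the whole product to its $k$ restrictions gives a graph, and our main technical result (Theorem~\ref{t:tree}) is that this graph is a tree. Its minimal subtree is the splitting of Theorem~\ref{t:E}. The definition involves no choices, which is why we obtain fixed points rather than finite orbits. Canonical splittings of a different kind, which encode the invariant splittings and free factors of a subgroup, were constructed by Guirardel and Horbez \cite{GH2}.

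Theorem~\ref{t:tree} is proved by induction on the rank, and the inductive step uses two earlier ideas. Following Horbez and Wade \cite{HW}, we use a relative free factor graph to find an arational tree preserved by all but one of the factors. Following Guirardel and Levitt, whose argument is presented in \cite[Section~5]{HW} and \cite[Section~6]{GH1}, we cover this tree by the fixed trees of lifts. We then show that the skeleton of the covering is invariant under the remaining factor, although the arational tree need not be.

In Section~\ref{s:vertices} we measure how much Euler characteristic is consumed at a vertex of colour $i\geq1$. JSJ theory shows that the cost is at least two unless the vertex contains a one-holed torus or gives rise to an edge of a free splitting. Adding up the costs proves Theorems~\ref{t:A}--\ref{t:C} in Section~\ref{s:proofs}. The examples are in Section~\ref{s:examples}.

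\section{Thick subgroups, splittings, and arational trees}

Throughout, $F$ is a finitely generated free group and $r(F)=\rk(F)-1$. The trivial group counts as cyclic. If a group $E$ acts on a set, $E_x$ denotes the stabilizer of $x$.

\subsection{Thick subgroups and fixed subgroups}

We call a subgroup of a group $G$ \emph{thick} if it contains $w(G)$ for some nontrivial word $w$. Subgroups of finite index are thick, as is $[G,G]$. A finite intersection of thick subgroups is thick (take commutators of words in disjoint variables), and a thick subgroup of a thick subgroup is thick (substitute one word into the other). We have $w(G\times G')=w(G)\times w(G')$. If $G$ contains a nonabelian free group, then so does every thick subgroup.

A \emph{fixed subgroup} of $F$ is the set of elements fixed by every member of some set of automorphisms.

\begin{theorem}[\cite{DV,MV}; see also {\cite[Section~1]{GL}}]\label{t:chain}
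Fixed subgroups of $F$ are finitely generated, and there is a bound on the length of a strictly monotone chain of fixed subgroups.
\end{theorem}

\subsection{Splittings and twists}

A \emph{splitting} of $F$ is a minimal action on a simplicial tree, without inversions. It is \emph{free} if the edge stabilizers are trivial. When counting the edges of a free splitting, we always assume that the tree has no vertices of valence two. If $F$ is nonabelian and acts minimally and irreducibly on a tree or an $\mathbb R$-tree, then a subgroup of $\Out(F)$ fixes the tree if and only if the action of $F$ extends to an isometric action of the preimage of the subgroup in $\Aut(F)$.

Arcs in $\mathbb R$-trees are closed and nondegenerate. A nontrivial minimal action is \emph{very small} if arc stabilizers are trivial or maximal cyclic and tripod stabilizers are trivial. Every point in the closure of Outer space is the homothety class of a very small tree, and every very small simplicial tree defines such a point \cite{CL}. We use freely the fact that a finitely generated group of elliptic isometries has a fixed point \cite{Serre}.

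Let $z\in A$. If $F=A*\langle x\rangle$, the \emph{twist by $z$} is the automorphism that is the identity on $A$ and sends $x$ to $xz$. If $F=A*A'$, with $A$ nonabelian and $A'\neq1$, it is the automorphism that is the identity on $A$ and conjugation by $z$ on $A'$. Twists about the half-edges of a general free splitting are defined by collapsing the other edges \cite{Lev}. The following observation is standard.

\begin{lemma}\label{l:twist}
If a nonzero power of a twist by $z$ fixes the homothety class of a very small tree $Y$, then $z$ is elliptic in $Y$.
\end{lemma}

\begin{proof}
Translation lengths grow at most linearly under positive and negative powers of the twist, so the scaling factor is $1$. Suppose that $z$ is hyperbolic. Since arc stabilizers are cyclic, so are the stabilizers of ends of $Y$. Hence an element that does not commute with $z$ cannot send an end of the axis of $z$ to an end of this axis. It follows that the translation length of $xz^m$ in the first case, and of $az^ma'z^{-m}$ in the second, tends to infinity with $m$; here $a\in A$ does not commute with $z$ and $1\neq a'\in A'$. This contradicts the invariance of $Y$.
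\end{proof}

\subsection{Arational trees}

Let $F$ be nonabelian. A \emph{proper free factor system} $\cF$ is the set, possibly empty, of conjugacy classes of nontrivial vertex stabilizers in a nontrivial free splitting. The subgroups in these classes are \emph{peripheral}. Such systems are ordered by inclusion up to conjugacy, and chains have bounded length. A system is \emph{sporadic} if it comes from a one-edge splitting. That splitting is then unique, so it is fixed by the group $\Out(F,\cF)$ of outer automorphisms preserving each class in $\cF$.

For a nonsporadic system there is a class of $\mathbb R$-trees, the \emph{arational} $(F,\cF)$-trees, about which we need only the following facts.

\begin{theorem}\label{t:arational}
If $\cF$ is nonsporadic, then $\Out(F,\cF)$ acts on a Gromov hyperbolic graph $\mathrm{FF}$, and the following hold.
\begin{enumerate}
\item A subgroup with bounded orbits in $\mathrm{FF}$ virtually preserves a proper free factor system strictly larger than $\cF$.
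\item A subgroup fixing a point of $\partial\mathrm{FF}$ virtually fixes the homothety class of an arational $(F,\cF)$-tree.
\item An arational tree has trivial arc stabilizers and finitely many $F$-orbits of directions at branch points. Each peripheral subgroup is the stabilizer of a point, and all other point stabilizers are cyclic. The action is \emph{mixing}: given arcs $I$ and $J$, finitely many translates of $J$ cover $I$.
\end{enumerate}
\end{theorem}

Hyperbolicity is proved in \cite{BF,HM,GH1}. Parts (1) and (2) are due to Guirardel and Horbez \cite{GH1} and are recorded in this form in \cite[Section~2.2]{HW}. In (3), the finiteness of the set of orbits of directions is from \cite{GaL}, and the other statements are from \cite{Rey} and \cite[Section~4]{Hor}; see also \cite[Section~5]{HW}. In a finite covering of an arc by closed subtrees, we may and do discard those that meet it in at most one point.

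\subsection{McCool groups}

An outer automorphism \emph{acts trivially} on a subgroup $C<F$ if it has a representative that is the identity on $C$. For a finite family $\cC$ of nontrivial finitely generated subgroups, $\Mc(\cC)<\Out(F)$ consists of the elements that act trivially on every member of $\cC$.

\begin{theorem}[{\cite[Sections~2.2--2.4]{GL}}]\label{t:jsj}
Suppose that $F$ is nonabelian and freely indecomposable relative to $\cC$. There is a canonical (JSJ) splitting of $F$, possibly trivial, with infinite cyclic edge groups, in which the members of $\cC$ are elliptic. Each nonabelian vertex group is either \emph{rigid} or a \emph{surface group}, and the following hold.
\begin{enumerate}
\item A surface group is the fundamental group of a compact surface. Its incident edge groups are the fundamental groups of distinct boundary components, and its intersection with a conjugate of a member of $\cC$ lies in a boundary subgroup.
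\item A finite-index subgroup of $\Mc(\cC)$ acts trivially on each rigid vertex group and maps, with abelian kernel, to the product of the mapping class groups of the surfaces.
\end{enumerate}
\end{theorem}

\section{The tree of lifts}\label{s:lifts}

\subsection{Generalities}

For the sake of induction, we work with arbitrary groups $G_1,\dots,G_k$, where $k\geq2$, and an arbitrary extension
\[ 1\to F\to E\xrightarrow{\ \pi\ } G=G_1\times\dots\times G_k\to 1. \]
We write $E^i=\pi^{-1}(G_i)$ and $H_j=\prod_{i\neq j}G_i$.

Let $B$ be a product of some of the $G_i$. A \emph{$B$-lift} is an equivalence class of homomorphisms $\rho\colon K\to E$, where $K$ is thick in $B$ and $\pi\rho=\mathrm{id}_K$; two such maps are equivalent if they agree on a thick subgroup. We say that a lift fixes a point, commutes with an element, takes values in a subgroup, and so on, if some representative does. A $B$-lift $\rho$ is the same thing as a choice of pairwise commuting $G_i$-lifts $\rho_i$, one for each factor of $B$. We call these its \emph{components}.

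The group $E$ acts on the set of $B$-lifts by
\[ (\epsilon\cdot\rho)(g)=\epsilon\,\rho\big(\pi(\epsilon)^{-1}g\,\pi(\epsilon)\big)\,\epsilon^{-1}, \]
and each lift takes values in its own stabilizer. The stabilizer of $\rho$ in $F$ is the group $\Fix(\rho)$ of elements that commute with $\rho$. By Theorem~\ref{t:chain}, this is the centralizer of $\rho(K)$ in $F$ for every sufficiently small thick subgroup $K$. In particular it is finitely generated and closed under taking roots.

\begin{lemma}\label{l:unique}
Two $B$-lifts that take values in a subgroup $E'<E$ with $E'\cap F$ cyclic are equal. In particular, $\Fix(\rho)\cap\Fix(\rho')=1$ for distinct $B$-lifts $\rho$ and $\rho'$.
\end{lemma}

\begin{proof}
On a subgroup of index at most two, both lifts centralize $E'\cap F$. There, $g\mapsto\rho(g)^{-1}\rho'(g)$ is a homomorphism to a cyclic group, so it vanishes on the commutator subgroup. For the second assertion, take $E'$ to be the centralizer of a nontrivial element of $F$.
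\end{proof}

An $H_j$-lift $\lambda$ is \emph{admissible} if, for some representative, the centralizer of $\lambda(K)$ in $E^j$ projects onto a thick subgroup of $G_j$. This property is retained when $K$ is made smaller. The restriction of a $G$-lift to $H_j$ is admissible.

The \emph{graph of lifts} $\cL(E)$ has a vertex of \emph{colour} $0$ for each $G$-lift, and a vertex of colour $j$ for each admissible $H_j$-lift. Each $G$-lift is joined by edges to its $k$ restrictions. The group $E$ acts on $\cL(E)$, preserving colours. The graph does not change if we replace each $G_i$ by a thick subgroup and $E$ by the preimage of their product. We refer to this as \emph{shrinking} $G$.

\begin{theorem}\label{t:tree}
If $F$ is nonabelian then $\cL(E)$ is nonempty. Whenever $\cL(E)$ is nonempty, it is a tree.
\end{theorem}

We begin with the case in which only one factor acts on $F$.

\begin{lemma}\label{l:split}
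If there is a homomorphic section $\tau\colon H_1\to E$ whose image commutes with $E^1$, then $\cL(E)$ is a tree and $\tau$ is one of its vertices.
\end{lemma}

\begin{proof}
For $i\neq1$, a $G_i$-lift has the form $g\mapsto f(g)\tau(g)$, where $f$ is a homomorphism to $F$. Call the lift \emph{skew} if it is different from $\tau_i$. In that case $f$ has nonabelian image on every thick subgroup. Hence a skew lift commutes with no nontrivial element of $F$, and with no skew lift of another factor. Thus a vertex of $\cL(E)$ has at most one skew component.

Give the vertices with no skew component height $0$, $1$ or $2$, according as their colour is $1$, $0$ or at least $2$. Give the other vertices height $3$ if their colour is $0$, and height $4$ otherwise. Adjacent vertices have different heights, and $\tau$ is the only vertex of height $0$. It suffices to show that every other vertex has exactly one lower neighbour.

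At height $1$ this neighbour is $\tau$. For a vertex of height $2$ and colour $j$, it is obtained by adding the component $\tau_j$. At height $3$ it is obtained by omitting the skew component. Finally, let $\lambda$ have height $4$ and colour $j$. The centralizer of $\lambda(K)$ in $E^j$ meets $F$ trivially, so for all small $K$ it maps isomorphically onto a thick subgroup of $G_j$. Hence exactly one $G_j$-lift commutes with $\lambda$, and $\lambda$ has exactly one neighbour.
\end{proof}

\subsection{A splitting that reduces the rank}

\begin{proposition}\label{p:reduce}
Suppose that $F$ is nonabelian. After reordering the factors and shrinking $G$, there is an action of $E$ on a simplicial tree $S$, with an invariant bipartition $P\sqcup Q$ of the vertices and $Q\neq\emptyset$, such that:
\begin{enumerate}
\item[(S1)] $S/F$ is finite, $E$ acts trivially on it, and the $F$-stabilizers of vertices and edges are finitely generated;
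\item[(S2)] $\rk(F_p)<\rk(F)$ for $p\in P$, and $F_p\cap F_{p'}=1$ for distinct $p,p'\in P$;
\item[(S3)] for $q\in Q$ there are homomorphic sections $\tau_q\colon H_1\to E_q$, with $\tau_{fq}=f\tau_qf^{-1}$ for $f\in F$, such that $\tau_q(H_1)$ fixes every neighbour of $q$ and commutes with $E_q\cap E^1$.
\end{enumerate}
\end{proposition}

\begin{proof}
The extension gives a map $G\to\Out(F)$. Let $\cF$ be maximal among the proper free factor systems with finite $G$-orbit. After replacing the $G_i$ by subgroups of finite index, $G$ maps to $\Out(F,\cF)$.

If $\cF$ is sporadic, let $S$ be the barycentric subdivision of the corresponding free splitting and let $Q$ be the set of midpoints. Shrink $G$ so that it acts trivially on $S/F$. Then $\pi\colon E_q\to G$ is an isomorphism, and we take $\tau_q$ to be the restriction of its inverse.

Suppose that $\cF$ is nonsporadic. By Theorem~\ref{t:arational}(1), $G$ has unbounded orbits in $\mathrm{FF}$, and hence so does one factor, say $G_1$. Either $G_1$ contains a loxodromic element or its limit set is a single point. In both cases $H_1$ fixes a point of $\partial\mathrm{FF}$. By Theorem~\ref{t:arational}, there is an arational tree $Y$ and a thick subgroup $H<H_1$ such that $\pi^{-1}(H)$ acts on $Y$ by isometries, preserving each $F$-orbit of directions at branch points. (To remove the scaling factors we pass to a commutator subgroup.) Since arc stabilizers in $F$ are trivial, two elements of $\pi^{-1}(H)$ that fix a common arc and have the same image in $H$ are equal.

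\smallskip\noindent\emph{Step 1: a lift that fixes an arc.}
The stabilizer in $\pi^{-1}(H)$ of a direction at a branch point maps isomorphically onto $H$. Let $\tau\colon H\to E$ be the inverse map, and let $V$ be the centralizer of $\tau(H)$ in $F$. By Theorem~\ref{t:chain}, $V$ is finitely generated and is the centralizer of $\tau(\Omega)$ for some finite set $\Omega\subset H$. An isometry fixing a direction fixes an initial arc of it, so $\tau(\Omega)$ fixes an arc $I$.

If $f\in F$ and $fI\cap I$ is an arc, then $f\tau(g)f^{-1}=\tau(g)$ for all $g\in\Omega$, so $f\in V$. By mixing, $I$ is therefore covered by $V$-translates of any of its subarcs. Thus some $V$-orbit meets $I$ in a dense set. It follows that $V$ fixes no point of $Y$ and is not cyclic.

In particular, $V$ contains a hyperbolic element, and $\tau(H)$ acts on its axis by translations. Making $H$ smaller, we may assume that $\tau(H)$ fixes an arc $J$, and that its centralizer in $F$ is $\Fix(\tau)$. This group is nonabelian and fixes no point of $Y$.

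\smallskip\noindent\emph{Step 2: the graph $S$.}
Let $P$ be the set of peripheral subgroups. Let $Q$ be the set of $H_1$-lifts $q$ such that $\Fix(q)$ is nonabelian and lies in no peripheral subgroup. Join $A\in P$ to $q\in Q$ if $q$ normalizes $A$. This defines a graph $S$ without reference to $Y$, and the whole of $E$ acts on it.

We have $\tau\in Q$. If $q\in Q$, then $\Fix(q)$ fixes no point of $Y$, by Theorem~\ref{t:arational}(3). So it contains a hyperbolic element, and $q$ fixes the axis of that element pointwise. The axis overlaps some translate $fJ$ in an arc, whence $q=f\cdot\tau$. Thus $Q$ is a single $F$-orbit, and the representative $\tau_q:=f\tau f^{-1}\colon H\to E$ depends only on $q$.

\smallskip\noindent\emph{Step 3: $S$ is a tree.}
Let $Y_q$ be the fixed subtree of $\tau_q(H)$. By mixing, every arc is covered by finitely many $Y_q$, and distinct $Y_q$ meet in at most one point. That is, they form a transverse covering of $Y$. Write $y_A$ for the point with stabilizer $A\in P$. By Lemma~\ref{l:unique}, a point that lies in two of the $Y_q$ has nonabelian $F$-stabilizer, so it is one of the $y_A$.

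If $y_A\in Y_q$ then $q$ normalizes $A$. Conversely, if $q$ normalizes $A$, then a thick subgroup of $H$ fixes, via $\tau_q$, the segment from $y_A$ to $Y_q$. Every $Y_{q'}$ that meets this segment in an arc has $q'=q$, so $y_A\in Y_q$. Hence $S$ is the incidence graph of the points $y_A$ and the subtrees $Y_q$. This is the skeleton of the transverse covering, possibly with some leaves added, and the skeleton is a tree \cite[Section~4]{Gui}.

\smallskip\noindent\emph{Step 4: the three properties.}
The $F$-stabilizers of $A$ and $q$ are $A$ and $\Fix(q)$. They are finitely generated, and so is their intersection, by Howson's theorem. Each direction at $y_A$ begins in a unique $Y_q$, and every edge of $S$ arises in this way. So $S/F$ is finite. Shrink $G$ so that it acts trivially on $S/F$ and $H_1\leq H$. This gives (S1), and (S2) holds because $\cF$ is a proper free factor system.

The group $\tau_q(H_1)$ fixes $Y_q$, so it fixes every neighbour of $q$. If $\epsilon\in E_q\cap E^1$ and $g\in H_1$, then $[\epsilon,\tau_q(g)]$ lies in $F$. It centralizes the nonabelian group $\Fix(q)$, since $\epsilon$ normalizes this group and $\tau_q(g)$ centralizes it. Hence it is trivial, which proves (S3).
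\end{proof}

\subsection{The proof of Theorem~\ref{t:tree}}

We use induction on the rank of $F$. Suppose that $F$ is cyclic and $\cL(E)$ is nonempty. Then there is an admissible $H_j$-lift for some $j$. After shrinking $G$, the group $F$ is central and this lift is a section commuting with $E^j$, so Lemma~\ref{l:split} applies.

Now let $F$ be nonabelian and let $S$ be given by Proposition~\ref{p:reduce}. For each vertex or edge $x$ of $S$ there is an extension $1\to F_x\to E_x\to G\to1$, and $\cL_x:=\cL(E_x)$ is a subgraph of $\cL:=\cL(E)$. If $x$ is an edge or a vertex in $Q$, then $\cL_x$ is a nonempty tree, by (S3) and Lemma~\ref{l:split}. If $x\in P$, then $\cL_x$ contains $\cL_e$ for every incident edge $e$, so it is a nonempty tree by (S2) and induction.

Call a lift \emph{elliptic} if it fixes a vertex of $S$. Finitely many commuting groups that each fix a point of a tree have a common fixed point, so a lift is elliptic if and only if all of its components are.

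\begin{lemma}\label{l:elliptic}
The subgraph of $\cL$ spanned by the elliptic vertices is $\bigcup_x\cL_x$, and it is a tree.
\end{lemma}

\begin{proof}
A $G$-lift that fixes $x$ lies in $\cL_x$, together with all of its edges. Let $\lambda$ be an elliptic vertex of colour $j\geq1$. Choose a representative with a nonempty fixed tree $X$, whose centralizer $Z$ in $E^j$ has thick image in $G_j$. The group $Z$ preserves $X$. If $X$ is a single vertex $x$, or if it contains exactly one vertex $x$ of $P$, then $Z$ fixes $x$ and $\lambda\in\cL_x$. Otherwise $X$ contains a path $p,q,p'$ with $p\neq p'$ in $P$. By (S2) and (S3), $\lambda$ agrees with $\tau_q$ on $G_i$ for all $i\neq1,j$. If $j=1$, then $\lambda=\tau_q\in\cL_q$. If $j\neq1$, then $\lambda_1$ takes values in $E_q\cap E^1$, so $\tau_q(G_j)$ commutes with $\lambda$, and again $\lambda\in\cL_q$. This proves the first assertion.

We claim that $\cL_x\cap\cL_y\subset\cL_e$ whenever $e$ is an edge of the segment between vertices $x$ and $y$. This is clear for vertices of colour $0$, and hence for edges. Let $\lambda\in\cL_x\cap\cL_y$ have colour $j\geq1$. Choose a representative fixing $[x,y]$, and a thick subgroup $K_j<G_j$, such that the centralizer $Z$ of $\lambda(K)$ in $\pi^{-1}(K_j)$ satisfies $\pi(Z_x)=\pi(Z_y)=K_j$. Put $W=Z\cap F$. Then $Z=WZ_x=WZ_y$, so $Z$ preserves the convex hull of $Wx\cup Wy$. By Theorem~\ref{t:chain}, $W$ is finitely generated, so this hull has finitely many $W$-orbits of edges. Therefore $WZ_e$ has finite index in $Z$, and $\pi(Z_e)$ is thick. The claim follows.

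Now build up a finite subtree of $S$ by adding one leaf $y$ at a time, along an edge $e$. By the claim, the tree $\cL_y$ meets the union of the preceding $\cL_x$ exactly in the nonempty tree $\cL_e$. So the union of the $\cL_x$ over any finite subtree of $S$ is a tree, and hence so is the whole union.
\end{proof}

\begin{lemma}\label{l:end}
If $i\neq1$, every $G_i$-lift that fixes an end of $S$ is elliptic.
\end{lemma}

\begin{proof}
By passing to a commutator subgroup, choose a representative $\rho\colon K\to E$ such that each element of $\rho(K)$ fixes a ray towards the end. By (S1), there is a sequence of vertices $q_n=f_nq\in Q$, with $f_n\in F$, that tends to the end along a ray. Given $g\in K$, for all large $n$ both $\rho(g)$ and $\tau_{q_n}(g)$ fix the two neighbours of $q_n$ on the ray, so they are equal by (S2). Thus $K$ is the increasing union of the subgroups
\[ K_n=\{g\in K : \rho(g)=\tau_{q_m}(g)\text{ for all }m\geq n\}. \]
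By Theorem~\ref{t:chain}, there is an $n$ such that $\tau_q(K_n)$ and $\tau_q(K)$ have the same centralizer in $F$. For $m\geq n$, the element $f_n^{-1}f_m$ lies in this centralizer, so $\tau_{q_m}=\tau_{q_n}$ on all of $K$. It follows that $\rho=\tau_{q_n}$ on $K$, so $\rho$ fixes $q_n$.
\end{proof}

It remains to attach the vertices that are not elliptic. A group acting on a tree without a fixed point either contains a hyperbolic element or fixes a unique end. In both cases its centralizer fixes an end.

Let $\sigma$ be a $G$-lift that is not elliptic. If two of its components were not elliptic, then each of the two would fix an end, contrary to Lemma~\ref{l:end}. So exactly one component is not elliptic, and $\sigma$ has exactly one elliptic neighbour.

Let $\lambda$ be a vertex of colour $j\geq1$ that is not elliptic. For all sufficiently small $K$, the centralizer $Z$ of $\lambda(K)$ in $E^j$ has thick image in $G_j$ and fixes an end. The elements of $Z$ that fix a ray towards this end form a subgroup $Z_0$ containing $[Z,Z]$, and $Z_0\cap F=1$ by (S2). So $Z_0$ defines a $G_j$-lift commuting with $\lambda$. Any two such lifts take values in $Z$ once $K$ is small enough. They then take values in $Z_0$, so they are equal. Thus $\lambda$ has exactly one neighbour, which is not elliptic.

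We have shown that $\cL$ is obtained from the tree of Lemma~\ref{l:elliptic} by attaching leaves of colour $0$, and then attaching further leaves to these. Hence $\cL$ is a tree. \qed

\section{Vertex groups of the canonical splitting}\label{s:vertices}

In this section and the next, $F=F_N$ and $G_1,\dots,G_k$ is a commuting family in $\Out(F)$, with $k\geq2$. We write $G$ for the abstract direct product of the $G_i$, which acts on splittings through its image in $\Out(F)$. We apply Section~\ref{s:lifts} to the extension
\[ E=\{(\phi,g_1,\dots,g_k)\in\Aut(F)\times G : [\phi]=g_1\cdots g_k\}. \]

\subsection{The proof of Theorem~\ref{t:E}}

If a $G_i$-lift were fixed by $F$, then a thick subgroup of $G_i$ would be trivial in $\Out(F)$, which is impossible. So $F$ fixes no vertex of the tree $\cL(E)$. Let $T$ be the minimal $F$-invariant subtree. It has finitely many $F$-orbits of edges, and it is $E$-invariant because $F$ is normal. An automorphism of $F$ whose outer class permutes the $G_i$ induces an automorphism of $E$, and hence of $\cL(E)$ and of $T$. So this outer class fixes $T$.

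The vertex groups are the finitely generated groups $\Fix(\rho)$, and an edge has the same stabilizer as its endpoint of colour $0$. Part (1) of the theorem follows from Lemma~\ref{l:unique}.

Adjacent vertices, neither of colour $i$, have the same $G_i$-component. So all the vertices of a component $X$ as in (2) have the same $G_i$-component $\rho_X$, and the $F$-stabilizer of $X$ lies in $\Fix(\rho_X)$. Each vertex of $X$ is fixed by $\rho_X$. There are finitely many $F$-orbits of vertices, so we can choose a single word $w$ and equivariant representatives of the $\rho_X$ on $w(G_i)$ that centralize $\Fix(\rho_X)$ and fix every vertex of $X$. This proves (2). \qed

\medskip
Every colour $i\geq1$ occurs in $T$, for otherwise $X=T$ and $F$ would fix $\rho_X$.

\subsection{The cost of a vertex}

We say that a vertex is \emph{coloured} if its colour is not $0$. Let $v$ be a vertex of $T$ of colour $j\geq1$, and put $V=F_v$. Choose one edge at $v$ from each $V$-orbit of edges of $T$ with nontrivial stabilizer, and let $\cC_v$ be the family of their stabilizers. The \emph{cost} of $v$ is
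\[ c(v)=r(V)-\sum_{C\in\cC_v}r(C). \]
We call $v$ \emph{interior} if every edge of $T$ at $v$ has nontrivial stabilizer.

The vertex $v$ has at least two neighbours in $T$, and these are distinct $G$-lifts with values in $E_v$. By Lemma~\ref{l:unique}, $V$ is nonabelian and the stabilizers of distinct edges at $v$ meet trivially. The finite-index subgroup $\pi(E_v\cap E^j)$ of $G_j$ maps to $\Out(V)$. For each neighbour $\sigma$ of $v$, the component $\sigma_j$ centralizes $F_\sigma$. So a thick subgroup of $G_j$ maps into $\Mc(\cC_v)$.

\begin{lemma}\label{l:maximal}
Let $\sigma$ be a neighbour of $v$ and let $1\neq F_\sigma\leq R\leq V$, with $R$ nonabelian. If a thick subgroup of $G_j$ acts trivially on $R$, then $R=F_\sigma$.
\end{lemma}

\begin{proof}
Each element of the thick subgroup has a unique preimage in $E$ that centralizes $R$. These preimages define a $G_j$-lift, which equals $\sigma_j$ by Lemma~\ref{l:unique}. Hence $R\leq V\cap\Fix(\sigma_j)=F_\sigma$.
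\end{proof}

Let $V=V_1*\dots*V_a*F_m$ be a Grushko decomposition relative to $\cC_v$. Thus, after conjugating its members, $\cC_v$ is partitioned into nonempty families $\cC_l$ of subgroups of $V_l$, and $V_l$ is freely indecomposable relative to $\cC_l$. Setting $c_l=r(V_l)-\sum_{C\in\cC_l}r(C)$, we have
\begin{equation}\label{e:grushko}
c(v)=(a+m-1)+c_1+\dots+c_a .
\end{equation}

\begin{proposition}\label{p:cost}
Each $c_l$ is nonnegative, and if $c_l=0$ then $\cC_l=\{V_l\}$. In particular, $c(v)\geq0$. If $v$ is interior and $c(v)\leq1$, then $c(v)=1$ and $v$ is of one of the following types.
\begin{itemize}
\item \emph{Free type:} $a+m=2$, every $c_l$ is zero, and some $V_l$ is nonabelian.
\item \emph{Torus type:} $V=V_1$, and the JSJ splitting of $V$ relative to $\cC_v$ has exactly one orbit of surface vertices, the surface being a one-holed torus.
\end{itemize}
\end{proposition}

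\begin{proof}
If $V_l$ is cyclic then $c_l=0$, and $\cC_l=\{V_l\}$ because edge groups are closed under roots and meet trivially. Suppose that $V_l$ is nonabelian. The group $\Mc(\cC_v)$ preserves the conjugacy class of the malnormal subgroup $V_l$ and maps to $\Mc(\cC_l)<\Out(V_l)$. By Theorem~\ref{t:jsj}, a thick subgroup of $G_j$ acts trivially on each rigid vertex group of the JSJ splitting of $V_l$. Every nonabelian member of $\cC_l$ lies in a rigid vertex group, and equals it by Lemma~\ref{l:maximal}. Distinct members are not conjugate, and cyclic members have $r=0$. Since the JSJ splitting has infinite cyclic edge groups, $r(V_l)$ is the sum of $r$ over its vertex groups. Therefore
\begin{equation}\label{e:surfaces}
c_l\geq\sum_\Sigma|\chi(\Sigma)|,
\end{equation}
where the sum is over the surfaces of the splitting. If $c_l=0$ there are no surfaces, so $\Mc(\cC_l)$ is virtually abelian. A thick subgroup of $G_j$ then acts trivially on $V_l$, and Lemma~\ref{l:maximal} gives $\cC_l=\{V_l\}$.

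Now let $v$ be interior, so that $a\geq1$. Then $\Mc(\cC_v)$ is not virtually solvable: otherwise a thick subgroup of $G_j$ would act trivially on $V$, and by Lemma~\ref{l:maximal} two distinct edges at $v$ would have stabilizer $V$.

Suppose that $c(v)\leq1$. If $a+m=2$, then every $c_l$ vanishes. If all the $V_l$ were cyclic, then $V$ would have rank two and $\Mc(\cC_v)$ would fix the conjugacy class of a basis element, making it virtually cyclic. So $v$ is of free type. If $a+m=1$, then by Theorem~\ref{t:jsj}(2) there is a surface whose mapping class group is not virtually solvable. By \eqref{e:surfaces}, it is the only surface and has Euler characteristic $-1$. It has nonempty boundary, as its fundamental group is free. The pair of pants, the two-holed projective plane and the one-holed Klein bottle have virtually cyclic mapping class groups, so $v$ is of torus type.
\end{proof}

If $v$ is of torus type, then $V$ is obtained by amalgamating the torus group with a subgroup along the boundary curve, and that subgroup contains a conjugate of each member of $\cC_v$. Killing it gives an epimorphism $V\to\Z^2$ that is trivial on every incident edge group.

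\subsection{The canonical free splitting}\label{s:free}

At a vertex of free type, the $V_l$ form a sporadic free factor system, so they determine a one-edge free splitting of $V$. Let $\hat T$ be obtained from $T$ by blowing up every vertex of free type into this splitting. Each incident edge is attached to the unique vertex fixed by its stabilizer, and the new vertices inherit the colour of the old one. No choices are involved.

We define the cost of a coloured vertex of $\hat T$ by the same formula as before; the new vertices have cost $0$. Call a coloured vertex of $\hat T$ \emph{exposed} if it has nonabelian stabilizer and meets an edge with trivial stabilizer. Proposition~\ref{p:cost} and \eqref{e:grushko} give the following.
\begin{enumerate}
\item[(T1)] Every colour $j\geq1$ occurs on a vertex of $\hat T$ with nonabelian stabilizer. Each such vertex is exposed, or is of torus type, or has cost at least $2$.
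\item[(T2)] A coloured vertex of cost $0$ meets exactly one edge with nontrivial stabilizer, and the two endpoints of this edge have the same stabilizer.
\end{enumerate}

Let $U$ be the free splitting, possibly trivial, obtained from $\hat T$ by collapsing every edge with nontrivial stabilizer and then erasing the vertices of valence two. Like $T$, it is fixed by every element of $\Out(F)$ that permutes the $G_i$, and in particular by $G$.

\section{Completing the proofs of Theorems A, B and C}\label{s:proofs}

The hypotheses of each of these theorems imply $k\geq2$, so Section~\ref{s:vertices} applies. The group $G$ acts on the finite graph $\Gamma=U/F$. For a vertex $u$ of $\Gamma$, let $n_u$ be the rank of its vertex group, and let $o_u$ be the number of $G$-orbits of half-edges that contain a half-edge at $u$. Let $\Delta_u$ be the connected subgraph of $\hat T/F$ that is collapsed to $u$. Let $k_u$ be the number of colours $j\geq1$ that occur on vertices of $\Delta_u$ with nonabelian group. Since $G$ preserves colours, (T1) gives
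\begin{equation}\label{e:colours}
k\leq\sum_{[u]}k_u,
\end{equation}
where the sum has one term for each $G$-orbit of vertices.

If $n_u\geq1$, every edge of $\Delta_u$ has nontrivial group and exactly one coloured endpoint. Computing Euler characteristic, we obtain
\begin{equation}\label{e:euler}
n_u-1=\sum_{\sigma}r(F_\sigma)+\sum_{x}c(x),
\end{equation}
where $\sigma$ and $x$ range over the vertices of $\Delta_u$ of colour $0$ and the coloured vertices, respectively. Every term on the right is nonnegative.

\begin{lemma}\label{l:count}
If $\Gamma$ has no edges, then $4k\leq3N-2$. If $\Gamma$ has an edge, then every vertex $u$ satisfies
\[ k_u\leq o_u-1+\tfrac34n_u \qquad\text{and}\qquad k_u\leq o_u+n_u-2. \]
\end{lemma}

\begin{proof}
If $n_u=0$, then $\Delta_u$ is a single vertex of colour $0$, so $k_u=0$. The edges at this vertex lead to vertices of different colours, so the half-edges at $u$ lie in distinct $G$-orbits. Hence $o_u\geq3$ and both inequalities hold.

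Suppose that $n=n_u\geq1$. Let $t$ be the number of vertices of torus type in $\Delta_u$. Let $s$ be the number of vertices that have cost at least $2$ and are not exposed. Let $h$ be the number of colours that occur on exposed vertices. By (T1), $k_u\leq h+t+s$. Each half-edge at $u$ starts at a coloured vertex of $\Delta_u$, and the colour of that vertex depends only on the $G$-orbit of the half-edge. Thus $h\leq o_u$.

The epimorphisms to $\Z^2$ at the vertices of torus type combine to map the vertex group of $u$ onto $\Z^{2t}$, so $2t\leq n$. By \eqref{e:euler}, $t+2s\leq n-1$. Therefore
\[ 4(t+s)=2(t+2s)+2t\leq 3n-2. \]
If $\Gamma$ has no edges, then $h=0$ and $n=N$, and this is the first assertion. If $\Gamma$ has an edge and $h=0$, it gives the first inequality, because $o_u\geq1$.

Suppose that $h\geq1$. By (T2), an exposed vertex either has positive cost or is adjacent in $\Delta_u$ to a vertex of colour $0$ with nonabelian group. Either way there is an additional positive term in \eqref{e:euler}. So $t+2s\leq n-2$ and $4(t+s)\leq3n-4$, and again the first inequality follows. It implies the second, since $k_u$ is an integer and $\frac34n<n$.
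\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:B}]
By Lemma~\ref{l:count}, $\Gamma$ has $p\geq1$ edges. If it has $m$ vertices, then $\sum_u n_u=N-(p-m+1)$ and $\sum_u o_u\leq2p$. Summing the first inequality of the lemma over all vertices gives
\[ 4k\leq 8p-4m+3(N-p+m-1)=5p+3N-m-3\leq 5p+3N-4. \]
So $U$ is the required splitting.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:A}]
Since $4(N-1)>3N-2$, the graph $\Gamma$ has an edge. The group $G$ may permute its edges, so we must collapse equivariantly. For a $G$-invariant collapse $\Gamma'$ of $\Gamma$, put
\[ M(\Gamma')=\#\{\text{$G$-orbits of half-edges of $\Gamma'$}\}+\sum_{[u]}(n_u-2), \]
where the sum is over the $G$-orbits of vertices of $\Gamma'$. By \eqref{e:colours} and Lemma~\ref{l:count}, $k\leq M(\Gamma)$.

Suppose that $\Gamma'$ has more than one vertex. Some vertex $u$ has $n_u\geq1$, and there is an edge $e$ joining $u$ to a vertex $u'\neq u$. We claim that collapsing the orbit $Ge$ does not decrease $M$. Let $\Delta$ be the component of $Ge$ containing $e$. The new vertices form a single orbit, and their rank is $n_\Delta=b_1(\Delta)+\sum_{x\in\Delta}n_x$.

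If $u$ and $u'$ lie in different orbits, we lose two orbits of half-edges, and $M$ changes by
\[ -2+(n_\Delta-2)-(n_u+n_{u'}-4)\geq0. \]
If they lie in the same orbit, then $n_\Delta-n_u\geq1+b_1(\Delta)$. When some element of $G$ reverses $e$, we lose only one orbit of half-edges, so the claim holds. Otherwise we lose two. In this case $Ge$ has an invariant orientation in which every vertex of $\Delta$ has an outgoing edge, so $b_1(\Delta)\geq1$ and the claim holds again.

Repeating this, we reach a $G$-invariant collapse with one vertex and, say, $b$ loops. Then $k\leq 2b+(N-b)-2$, that is, $b\geq k-N+2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:C}]
It suffices to find a $G$-invariant very small splitting, since points in the interior of Outer space have finite stabilizers. If $U$ is nontrivial we are done. So assume that all edge groups of $T$ are nontrivial and that no vertex is of free type.

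Suppose that some edge has cyclic stabilizer, and let $j$ be the colour of its coloured endpoint. Keep the edges with cyclic stabilizer that have an endpoint of colour $j$, and collapse the rest. The remaining edge groups are closed under roots, so they are maximal cyclic. A nontrivial element fixes at most one vertex of colour $0$, and hence at most one remaining edge. This $G$-invariant splitting is very small.

Suppose next that all edge groups are nonabelian and that there is a vertex of torus type. Blow up each such vertex into its JSJ splitting, attaching every incident edge to the unique vertex fixed by its stabilizer. These JSJ splittings are nontrivial, because a nonabelian edge group does not lie in a torus group. Keep the edges that meet a torus vertex, and collapse the rest. The result is $G$-invariant. Its edge groups are generated by nontrivial commutators, which are not proper powers in $F$ \cite{Sch}. Distinct edges at one torus vertex have trivially intersecting stabilizers. So if a nontrivial element fixed two of the remaining edges, they would be the first and last edges of a segment joining two torus vertices, and they would have the same stabilizer. The two torus groups would then generate their amalgam along the boundary, a closed surface group of genus two. This cannot happen in $F$, so the splitting is very small.

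In the remaining case, every vertex of colour $0$ has nonabelian stabilizer and every coloured vertex has cost at least $2$. Then \eqref{e:euler} gives $N-1\geq1+2k$, contrary to hypothesis.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:F}]
Let $F'=F_N*B$, where $B$ is free of rank two. Extend the given group $G<\Aut(F_N)$ by the identity on $B$. Let $G_0$ be the group of automorphisms that are the identity on $F_N$ and restrict to inner automorphisms of $B$. Adding $G_0$ to the given family, we obtain a commuting family of size $k+1$ in $\Out(F')$. By Theorem~\ref{t:A}, it fixes a collapsed rose $R$ with $b\geq(k+1)-(N+2)+2=k-N+1$ petals.

In $\Out(F')$, the elements of $G_0$ are the twists by elements of $B$. By Lemma~\ref{l:twist}, $B$ fixes a vertex of $R$, which is unique. The group $F'\rtimes G$ acts on $R$, and $G$ centralizes $B$, so $G$ fixes this vertex. The normal closure $\langle\!\langle B\rangle\!\rangle$ in $F'$ is $G$-invariant and is generated by elliptic elements. Hence $R/\langle\!\langle B\rangle\!\rangle$ is a tree with an action of $F_N\rtimes G$, in which $G$ fixes a vertex. The action of $F_N$ on it has trivial edge stabilizers and quotient graph $R/F'$, so it is a collapsed rose with $b$ petals.
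\end{proof}

\section{Extremal direct products}\label{s:examples}

We now prove Theorem~\ref{t:D}. Pairwise commuting nonabelian free subgroups generate their direct product, so it is enough to construct such subgroups.

\subsection{Products supported on surfaces}

Let $\Sigma$ be a compact orientable surface with nonempty boundary, cut along disjoint simple closed curves into pieces of negative Euler characteristic. At most one piece $W$ is declared \emph{inert}. The others are \emph{active}, and are required not to be pairs of pants. For each active piece, choose a nonabelian free group of mapping classes that is supported on the piece, acts faithfully on its fundamental group up to conjugacy, and contains an element that is pseudo-Anosov on the piece. Let $D_\Sigma<\Out(\pi_1\Sigma)$ be the product of these groups.

\begin{lemma}\label{l:surface}
If $S$ is a nontrivial free splitting of $\pi_1\Sigma$ with finite $D_\Sigma$-orbit, then there is an inert piece and $\pi_1W$ is not elliptic in $S$.
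\end{lemma}

\begin{proof}
Let $\phi\in D_\Sigma$ be pseudo-Anosov on every active piece. Some representative $\Phi$ of a positive power of $\phi$ fixes an oriented edge of $S$. This edge partitions $\partial\pi_1\Sigma$ into two nonempty $\Phi$-invariant clopen sets. View $\partial\pi_1\Sigma$ as a Cantor set in the circle, whose gaps correspond to the boundary lines of the universal cover of $\Sigma$. The gaps with one endpoint in each clopen set are finite in number, and there are at least two of them. So a power of $\Phi$ fixes two noncommuting boundary elements $g$ and $g'$, both hyperbolic in $S$.

For large $m$, the fixed element $g^mg'$ is hyperbolic in $S$ and is not conjugate to a power of a boundary curve of any piece. By Nielsen--Thurston theory, every other $\phi$-periodic conjugacy class is carried by the inert piece. The lemma follows.
\end{proof}

For $n\geq3$, let $\Sigma_n$ be the orientable surface of genus $\gamma=\lfloor n/2\rfloor$ with fundamental group $F_n$. Cutting off $\gamma$ one-holed tori leaves a planar surface with $|\chi|=n-1-\gamma\geq1$.

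\begin{proof}[Proof of Theorem~\ref{t:D}(2)]
Take $n=N$. Cut the planar surface into four-holed spheres and at most one pair of pants, and absorb the pair of pants into an adjacent piece. Declare all pieces active. Their number is
\[ \gamma+\lfloor(N-1-\gamma)/2\rfloor=\lfloor(3N-2)/4\rfloor, \]
and Lemma~\ref{l:surface} applies.
\end{proof}

\subsection{Adding twists}

Now cut the planar surface instead into one inert piece with $|\chi|\in\{1,2\}$ and active four-holed spheres. Including the tori, the number of active pieces is
\[ \gamma+\lfloor(n-2-\gamma)/2\rfloor=\lfloor3n/4\rfloor-1. \]
The right-hand side is also the correct count for $n=2$, if we let $\Sigma_2$ be an inert pair of pants.

Let $\Delta$ be a finite connected graph with $p\geq1$ edges. Place a surface $\Sigma_{n_u}$, with $n_u\geq2$, at each vertex $u$, and attach the incident edges at a point of its inert piece $W_u$. The resulting space has free fundamental group of rank $N=b_1(\Delta)+\sum n_u$. For each half-edge at $u$, the twists about it by elements of $\pi_1W_u$ form a nonabelian free subgroup of $\Out(F_N)$. These groups commute with one another and with the groups $D_{\Sigma_{n_u}}$, which are supported away from the inert pieces. We obtain a direct product $D$ of
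\begin{equation}\label{e:example}
k=2p+\sum_u\big(\lfloor3n_u/4\rfloor-1\big)
\end{equation}
nonabelian free groups.

Let $S$ be a free splitting with finite $D$-orbit. By Lemma~\ref{l:twist}, each $\pi_1W_u$ is elliptic in $S$. Each $\pi_1\Sigma_{n_u}$ is then elliptic too, as otherwise its minimal subtree would contradict Lemma~\ref{l:surface}.

\begin{proof}[Proof of Theorem~\ref{t:D}(1)]
The case $N=3$, $b=0$ follows from part (2). Otherwise, write $N-b$ as a sum of $m$ numbers $n_u\in\{2,3\}$, and let $\Delta$ be a connected graph with $m$ vertices and first Betti number $b$. It has $m-1+b\geq1$ edges. By \eqref{e:example},
\[ k=2(m-1+b)+\sum_u(n_u-2)=N-2+b. \]
If $S$ has finite $D$-orbit, then the epimorphism $F_N\to\pi_1(S/F_N)$ kills the surface groups, so it factors through $\pi_1\Delta\cong F_b$. Hence $S/F_N$ has first Betti number at most $b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:D}(3)]
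Let $\Delta$ be a rose with $p$ petals and let $n=N-p$. Then \eqref{e:example} gives $k=\lfloor(3N+5p-4)/4\rfloor$. Let $S$ be a nontrivial free splitting with finite $D$-orbit, and let $v$ be the vertex fixed by $\pi_1\Sigma_n$. Let $A$ be generated by $\pi_1\Sigma_n$ and the stable letters that fix $v$, and let $x_1,\dots,x_m$ be the other stable letters. Let $R$ be the collapsed rose with vertex group $A$ and petals $x_i$ of length $d_S(v,x_iv)$. We show that $R$ and $S$ have the same translation length function. They are then equivariantly isometric \cite{CM}, so $S$ has $m\leq p$ orbits of edges.

Elements of $A$ are elliptic in both trees. Consider a cyclically reduced word $g=y_1a_1\cdots y_la_l$, with $y_s\in\{x_i^{\pm1}\}$ and $a_s\in A$. There is an infinite subgroup $Z<\pi_1W$ such that $S$ is fixed by every automorphism $\psi$ that is the identity on $A$ and sends $x_i\mapsto z_{2i-1}^{-1}x_iz_{2i}$, with $z_1,\dots,z_{2m}\in Z$. Applying $\psi$ to the cyclic word $g$ replaces each $a_s$ by $z_\mu a_sz_\nu^{-1}$ for certain indices $\mu$ and $\nu$. These indices coincide exactly when $y_{s+1}=y_s^{-1}$, and in that case $a_s\neq1$.

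The new word determines a bi-infinite concatenation of translates of the segments $[v,y_sv]$ in $S$. Edge stabilizers are trivial, so at each junction there is at most one value of $z_\mu a_sz_\nu^{-1}$ that causes backtracking. If $\mu=\nu$ this value is $1$, and it does not occur. As $Z$ is infinite, we can choose the $z_\mu$ to avoid the finitely many other bad values. The concatenation is then an axis, and $\ell_S(g)=\ell_S(\psi(g))=\ell_R(g)$.
\end{proof}

\subsection{Products with no finite orbit in the boundary}

\begin{proof}[Proof of Theorem~\ref{t:D}(4)]
Write $F_N=C*B_1*\dots*B_k$, where each $B_i$ has rank two and $C$ has rank $N-2k\geq2$. Fix $i$. Given $c\in C$ and a primitive element $y\in B_i$, choose a basis $\{x,y\}$ of $B_i$. Let $\theta_{c,y}$ be the twist $x\mapsto xcy$ that fixes $y$, $C$ and the other $B_l$. It induces a parabolic element of $\mathrm{SL}(H_1(B_i))\cong\mathrm{SL}_2(\Z)$, which fixes the class of $y$.

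We make a finite list of pairs $(c,y)$. It contains $(1,x_0)$, $(1,y_0)$ and $(1,x_0y_0)$ for one basis $\{x_0,y_0\}$ of $B_i$. For each $c$ in a basis of $C$, it also contains three pairs $(c,y_1)$, $(c,y_2)$, $(c,y_3)$ such that $y_1^{-1}y_2$ and $y_1^{-1}y_3$ are independent in homology. We choose the primitive elements in the list to be pairwise independent in homology. By ping-pong, sufficiently high powers of the corresponding $\theta_{c,y}$ map to a basis of a free subgroup of $\mathrm{SL}_2(\Z)$. So these powers generate a nonabelian free group $D_i$ that injects into $\Out(F_N)$. The groups $D_1,\dots,D_k$ commute.

Suppose that the homothety class of a very small tree $Y$ has finite orbit under their product. By Lemma~\ref{l:twist}, $cy$ is elliptic for every listed pair. The first three pairs show that $B_i$ fixes a point $v_i$. Suppose that a basis element $c$ of $C$ moves $v_i$. Each of the elliptic elements $cy_1$, $cy_2$, $cy_3$ sends $v_i$ to $cv_i$, so it fixes the midpoint of $[v_i,cv_i]$. The noncommuting elements $y_1^{-1}y_2$ and $y_1^{-1}y_3$ then fix the arc from $v_i$ to this midpoint, which is impossible. Hence $C$ fixes $v_i$. Since $C$ is nonabelian, it has only one fixed point, so the $v_i$ coincide. Thus $F_N$ fixes a point of $Y$, a contradiction.
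\end{proof}

\end{document}
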